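\documentclass[reqno,10pt]{amsart}
\usepackage[top=3.5cm,bottom=3cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Km}{K_{\mathrm{mag}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Sharp Lieb--Thirring Constants for Ideal Anyons near Bosonic Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ ideal anyons in the plane with statistics parameter $0<\alpha\le 1$. Let $K(\alpha)$ be the largest constant such that, for all $N$, the kinetic energy of every state with density $\rho$ is at least $K(\alpha)\int\rho^2$. We prove that
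$$K(\alpha)=4\pi\alpha\,[1-O(\alpha^{1/2}|\log\alpha|)]$$
as $\alpha\to0$. We also prove that for every $\alpha$ such an inequality holds uniformly in all external magnetic fields. The best constant is then $2\pi\alpha\,[1-O(\alpha|\log\alpha|^2)]$, asymptotically one half of $K(\alpha)$.
\end{abstract}

\maketitle

\section{Introduction}

Identical particles in the plane may acquire any phase $e^{i\pi\alpha}$ under an exchange \cite{LM,W}. Such particles are called anyons; $\alpha=0$ gives bosons and $\alpha=1$ gives fermions. For fermions, the energy cost of the exclusion principle is expressed by the inequality of Lieb and Thirring \cite{LT}. In two dimensions it reads
\begin{equation}\label{LTineq}
T(\Psi)\ge K\int_{\R^2}\rho_\Psi(x)^2\,dx,
\end{equation}
where $T$ is the kinetic energy, $\rho_\Psi$ is the density, and $K$ does not depend on the number of particles. For anyons, the best constant $K(\alpha)$ in \eqref{LTineq} measures how much exclusion an exchange phase produces. Finding it is a many-body problem, since ideal anyons do not reduce to a one-body operator.

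Lundholm and Solovej \cite{LS1,LS2} proved $K(\alpha)\ge c/\nu^2$ when $\alpha$ is a reduced fraction with odd numerator and denominator $\nu$, and Larson and Lundholm \cite{LL} improved this to $c/\nu$. The best result to date is that of Lundholm and Seiringer \cite{LSe}, who proved $K(\alpha)\ge c\alpha$ for all $\alpha$. Their constant $c$ is not specified; for the homogeneous gas they obtain the coefficient $\pi/4$ as $\alpha\to0$. See \cite{GR,LQ} for extended and non-abelian anyons. To our knowledge, the leading term of $K(\alpha)$ has not been determined, and \eqref{LTineq} has not been proved for anyons in a general external magnetic field. For fermions, it is a known question whether magnetic fields change the best constant; see \cite{F}.

Mean-field theory, developed for extended anyons in \cite{LR,V}, suggests the answer. Ataei, Lundholm and Girardot \cite{ALG} constructed trial states of ideal anyons whose energy per particle, as $N\to\infty$ and $\alpha N\to\beta$, tends to
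\begin{equation}\label{CSS}
\int\Big|\Big(-i\nabla+\beta\,\frac{x^\perp}{|x|^2}*|u|^2\Big)u\Big|^2+2\pi\beta\int|u|^4 .
\end{equation}
The first term is at least as large as the second, with equality for the solitons of Jackiw and Pi \cite{JP,ALN}. One therefore expects $K(\alpha)\approx4\pi\alpha$. A proof, however, has to cover all $N$ and densities that vary on any number of length scales. Moreover, the local exclusion principle used in the works above sees only the second term of \eqref{CSS} on cells with few particles: two anyons in the unit square have Neumann energy about $4\pi\alpha$ \cite{LSe}, which is only $2\pi\alpha$ per ordered pair.

Our proof uses the method that Lee and Yin \cite{LY} devised for the dilute Bose gas in three dimensions, building on \cite{D,LYn}. They freeze all particles but one, surround the frozen ones by disjoint balls of adapted radii, and factor out the two-body solution in each ball. This produces a soft potential and leaves almost all of the kinetic energy for later use. They then pass from small to large cells by box doubling, which merges two cells at a time and spends a logarithmically small share of the kinetic energy on each scale. Three further ingredients make this work for anyons.
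\begin{itemize}
\item The kinetic energy left outside the discs controls the total current around them. This doubles the strength of the soft potential and accounts for the first term of \eqref{CSS}.
\item Two anyons can wind around each other, or be exchanged, along paths that enclose no external flux. This gives two-body bounds that are uniform in the external field.
\item We use cell energies that are exactly reproduced under doubling when the particles are uniformly distributed. Each doubling then takes a single Temple-type estimate.
\end{itemize}

Our results are Theorems \ref{main1} and \ref{main2}. They give the best constants to leading order as $\alpha\to0$, with and without external field. The exact values at fixed $\alpha$ remain open.

Section 2 contains the theorems, the key lemmas, and the deduction of the former from the latter. In Section 3 we choose the cells and bound the energy on the small ones. Box doubling is carried out in Section 4. The two-body estimates and the trial states are in Section 5.

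\section{Main results and key lemmas}

\subsection{The system and the main results}

For $x=(x',x'')\in\R^2$ let $x^\perp=(-x'',x')$ and $\ba(x)=x^\perp/|x|^2$. We describe anyons as bosons carrying point fluxes. Given $0<\alpha\le1$ and a smooth external vector potential $A:\R^2\to\R^2$, let
\begin{equation}
D_j:=-i\nabla_j+\alpha\sum_{k:k\ne j}\ba(x_j-x_k)+A(x_j),\qquad j=1,\dots,N.
\end{equation}
We write $\x=(x_1,\dots,x_N)$, and $\hat\x_j$ for $\x$ with $x_j$ omitted. Let $\mathcal C_N$ be the set of normalized, permutation symmetric functions in $C_c^\infty(\R^{2N})$ that vanish near all the diagonals $x_j=x_k$. For $\Psi\in\mathcal C_N$ let
\begin{equation}
T_A(\Psi):=\sum_{j=1}^N\int|D_j\Psi|^2d\x,\qquad
\rho_\Psi(x):=\sum_{j=1}^N\int|\Psi(\x)|^2\big|_{x_j=x}\,d\hat\x_j .
\end{equation}

\begin{defn}[The Lieb--Thirring constants]
We set
\begin{equation}
K(\alpha):=\inf_{N\ge1}\ \inf_{\Psi\in\mathcal C_N}\frac{T_0(\Psi)}{\int\rho_\Psi^2},\qquad
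\Km(\alpha):=\inf_A\ \inf_{N\ge1}\ \inf_{\Psi\in\mathcal C_N}\frac{T_A(\Psi)}{\int\rho_\Psi^2}.
\end{equation}
\end{defn}

\begin{thm}\label{main1}
There is a constant $C_0$ such that, for $0<\alpha\le1/2$,
\begin{equation}
4\pi\alpha\big(1-C_0\,\alpha^{1/2}|\log\alpha|\big)\le K(\alpha)\le4\pi\alpha\Big(1-\frac\alpha3\Big).
\end{equation}
\end{thm}

\begin{thm}\label{main2}
There are constants $c_0,C_0>0$ such that $c_0\alpha\le\Km(\alpha)\le2\pi\alpha$ for $0<\alpha\le1$, and
\begin{equation}\label{maglower}
\Km(\alpha)\ge2\pi\alpha\big(1-C_0\,\alpha|\log\alpha|^2\big)\qquad\text{for }0<\alpha\le1/2 .
\end{equation}
\end{thm}

By approximation, the lower bounds extend to $A\in L^2_{\mathrm{loc}}$. By Fatou's lemma they extend to the closure of the quadratic form, which for $A=0$ is the standard form of ideal anyons used in \cite{LS2,LSe}. By the usual duality, Theorem \ref{main1} says that the smallest $L$ for which
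$$T_0(\Psi)+\int V\rho_\Psi\ge-L\int V_-^2$$
holds for all $N$, $\Psi$ and $V$ is $L=(1+o(1))/(16\pi\alpha)$. With external fields it is $(1+o(1))/(8\pi\alpha)$.

\subsection{Notation}\label{notation}

The letters $C$ and $c$ denote positive universal constants. Fix $N$ and $\Psi\in\mathcal C_N$, and write $\psi=|\Psi|$, $\rho=\rho_\Psi$, $T_A=T_A(\Psi)$ and $\langle X\rangle=\int X\psi^2d\x$. For $Q\subset\R^2$, let $n_Q(\x)$ be the number of particles in $Q$, and let $m_Q=\langle n_Q\rangle=\int_Q\rho$.

A \emph{box} is a half-open rectangle with sides parallel to the axes and side ratio $\sqrt2$. Cutting the longer side in half gives two boxes, its \emph{halves}. The \emph{descendants} of a box are the box itself and all boxes obtained from it by repeated halving. For a box $S$, an interior point $y$ and $x\in S$, let
\begin{equation}
t_S(y):=\dist(y,\partial S),\qquad \omega_S(x,y):=\Big(\frac{|x-y|}{\diam S}\Big)^{1/2}\le1 .
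\end{equation}
We write $M_{S,y}(X)$ for the mean of a function $X(x)$ over the circle $|x-y|=t_S(y)$.

Let $\cP$ be a finite family of disjoint boxes, called \emph{small cells}, and let $\cD$ be the set of their descendants. We ignore the null set of configurations in which two particles coincide or a particle lies on the boundary of a box of $\cD$. A \emph{pair cell} of $\x$ is a maximal box of $\cD$ containing exactly two particles. Distinct pair cells are disjoint. We use two descriptions of them.
\begin{itemize}
\item[(P1)] Let $\Omega_S\subset\R^{2(N-2)}$ be the set of configurations of $N-2$ particles for which $S$ is a maximal empty box of $\cD$. Then $S$ is a pair cell containing $x_j$ and $x_k$ if and only if $x_j,x_k\in S$ and the other particles form a configuration in $\Omega_S$.
\item[(P2)] Freeze $\hat\x_j$. For each $k\ne j$ with $x_k$ in a small cell, let $S_k$ be the largest box of $\cD$ that contains $x_k$ and no other frozen particle. The $S_k$ are disjoint. The particle $x_j$ shares a pair cell with $x_k$ if and only if $x_j\in S_k$, and that pair cell is then $S_k$.
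\end{itemize}
Let $\omega_j(\x):=\omega_S(x_j,x_k)$ if $x_j$ shares a pair cell $S$ with $x_k$, and $\omega_j(\x):=1$ if $x_j$ is in no pair cell. Define
\begin{equation}
\tau(Q):=\sum_j\int_{x_j\in Q}|\nabla_j\psi|^2d\x,\qquad
G(Q):=\sum_j\int_{x_j\in Q}\omega_j|\nabla_j\psi|^2d\x,
\end{equation}
and $\tau=\tau(\R^2)$, $G=G(\R^2)$. The diamagnetic inequality $|\nabla_j\psi|\le|D_j\Psi|$ gives
\begin{equation}\label{dia}
G\le\tau\le T_A .
\end{equation}
The weighted energy $G$ represents the kinetic energy that is left after the two-body correlations have been paid for. Finally, let
\begin{equation}
F_0:=\sum_{B\in\cP}\frac{2\langle(n_B-1)_+\rangle}{|B|}.
\end{equation}

\subsection{Strategy of the proof}

The lower bounds take four steps.

\begin{enumerate}[(1)]
\item We freeze all particles but one and replace the point fluxes by a soft potential supported on circles.

\begin{lem}\label{soft}
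\emph{(i)} Let $\alpha\le1/2$, let $y$ be an interior point of a box $S$, and let $\Pi=-i\nabla\pm\alpha\ba(x-y)+\nabla\chi$ with $\chi$ real and smooth on $\overline S$. Let $W(x)=\min\{|x-y|/t_S(y),1\}^\alpha$. If $u$ is smooth on $\overline S$ and vanishes near $y$, then
\begin{equation}\label{soft1}
\int_S|\Pi u|^2\ge2\pi\alpha\,M_{S,y}(|u|^2)+(1-2\alpha)\int_SW^2\Big|\nabla\frac{|u|}{W}\Big|^2 .
\end{equation}
\emph{(ii)} Let $Y\subset\R^2$ be finite and $\Pi=-i\nabla+\alpha\sum_{y\in Y}\ba(x-y)$. Let $S_k$ be disjoint boxes such that $\overline{S_k}\cap Y$ consists of a single interior point $y_k$. Then, for $u\in C_c^\infty(\R^2\setminus Y)$,
\begin{equation}\label{soft2}
\int_{\R^2}|\Pi u|^2\ge4\pi\alpha(1-\alpha)\sum_kM_{S_k,y_k}(|u|^2).
\end{equation}
\end{lem}

\item We choose \emph{large cells} adapted to $\Psi$, on which $\rho$ may be replaced by its mean.

\begin{lem}\label{decomp}
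Let $\lambda\ge2$. There is a finite family $\cQ$ of disjoint boxes such that
\begin{equation}\label{decomp1}
m_Q\le\lambda\quad\text{for all }Q\in\cQ,\qquad \sum_{Q\in\cQ}\frac{\lambda}{|Q|}\le\frac6\lambda\int\rho^2+6\tau .
\end{equation}
Moreover, for any choice of small cells such that each $Q\in\cQ$ is a union of small cells,
\begin{equation}\label{decomp2}
\sum_{Q\in\cQ}\frac{m_Q^2}{|Q|}\ge\int\rho^2-C\lambda G .
\end{equation}
\end{lem}

\item We bound the energy in terms of the particle numbers in the small cells.

\begin{lem}\label{small}
There is $\alpha_0>0$ such that, for any choice of small cells and any $A$,
\begin{align}
T_0&\ge4\pi\alpha(1-C\alpha^{1/2})F_0&&\text{if }\alpha\le\alpha_0,\label{small1}\\
T_A&\ge2\pi\alpha(1-C\alpha)F_0+\tfrac1{10}G&&\text{if }\alpha\le\alpha_0,\label{small2}\\
T_A&\ge c\alpha^2F_0&&\text{if }\alpha\le1.\label{small3}
\end{align}
\end{lem}

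\item The function $2(n-1)_+$ counts the ordered pairs correctly only for $n\le2$, so the small cells must be mostly empty. On the other hand, $n(n-1)$ is close to $n^2$ only for large $n$. Box doubling connects the two regimes.

\begin{lem}\label{large}
Let $\lambda$ be larger than a universal constant and $h=\lceil2\log_2\lambda\rceil$. Let $\cQ$ be as in Lemma \ref{decomp}, and let the small cells be obtained by halving all boxes of $\cQ$ exactly $h$ times. Then
\begin{equation}
F_0+Ch\lambda G\ge\Big(1-\frac{Ch}\lambda\Big)\sum_{Q\in\cQ}\frac{m_Q^2}{|Q|}-\sum_{Q\in\cQ}\frac\lambda{|Q|}.
\end{equation}
\end{lem}
\end{enumerate}

The upper bounds come from states whose energy can be computed exactly.

\begin{lem}\label{trial}
For all $0<\alpha\le1$ and $N\ge1$,
\begin{equation}\label{trialbounds}
K(\alpha)\le\frac{\pi}{2N}\big(2+\alpha(N-1)\big)^2,\qquad \Km(\alpha)\le\frac{2\pi}N\big(1+\alpha(N-1)\big).
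\end{equation}
\end{lem}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Choose the cells as in Lemma \ref{large}. By Lemmas \ref{decomp} and \ref{large}, there is a universal $C_1\ge1$ such that, for all sufficiently large $\lambda$,
\begin{equation}\label{master}
F_0+C_1(\lambda\log\lambda)\,G+6\tau\ge\Big(1-C_1\frac{\log\lambda}\lambda\Big)\int\rho^2 .
\end{equation}
For the two asymptotic lower bounds we may assume that $\alpha$ is small, by increasing $C_0$.

Let $A=0$ and $\lambda=\alpha^{-1/2}$. By \eqref{small1} and \eqref{dia}, the left side of \eqref{master} is at most
$$\frac{1+C\alpha^{1/2}|\log\alpha|}{4\pi\alpha}\,T_0 .$$
The right side is at least $(1-C\alpha^{1/2}|\log\alpha|)\int\rho^2$. This proves the lower bound in Theorem \ref{main1}.

For general $A$, let $\lambda=(20\pi C_1\alpha|\log\alpha|)^{-1}$, so that $C_1\lambda\log\lambda\le(20\pi\alpha)^{-1}$. Then \eqref{small2}, \eqref{master} and \eqref{dia} give
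$$T_A\ge2\pi\alpha(1-C\alpha)\Big[F_0+\frac{G}{20\pi\alpha}\Big]
\ge2\pi\alpha(1-C\alpha)\Big[\big(1-C\alpha|\log\alpha|^2\big)\int\rho^2-6T_A\Big],$$
and \eqref{maglower} follows. If instead $\lambda$ is a large universal constant, \eqref{master} and \eqref{small3} give $\Km(\alpha)\ge c\alpha^2$ for all $\alpha\le1$. Together with \eqref{maglower}, this yields $\Km(\alpha)\ge c_0\alpha$.

Letting $N\to\infty$ in \eqref{trialbounds} gives $\Km(\alpha)\le2\pi\alpha$. The first bound in \eqref{trialbounds} equals
$$4\pi\alpha-2\pi\alpha^2+\frac\pi{2N}(\alpha N-2+\alpha)^2 .$$
If $N$ is an integer nearest to $2/\alpha-1$, the last term is at most $\pi\alpha^2/8$. This proves the upper bound in Theorem \ref{main1}.
\end{proof}

\section{Lower bounds on the cells}

We now prove Lemmas \ref{soft}, \ref{decomp} and \ref{small}. We use Lemmas \ref{poincare}--\ref{twobody} below, whose proofs rely on nothing in this section except Lemma \ref{soft}.

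\subsection{From point fluxes to a soft potential}

The expansion on circles is that of Laptev and Weidl \cite{LW}. The bound on the curl of the current is the pointwise form of the factorization used in \cite{AC,JP}.

\begin{proof}[Proof of Lemma \ref{soft}]
Consider one of the discs $Z=\{|x-y|<t\}$ with $t=t_S(y)$. In both parts of the lemma, the vector potential on $\overline Z$ is $\pm\alpha\ba(x-y)$ plus a smooth gradient. By complex conjugation we may assume that the sign is $+$. A gauge transformation removes the gradient and turns $u$ into a function $v=\sum_{\ell\in\mathbb Z}v_\ell(r)e^{i\ell\theta}$, in polar coordinates about $y$. Then
\begin{equation}\label{fourier}
\int_Z|\Pi u|^2=2\pi\sum_\ell\int_0^t\Big(|v_\ell'|^2+\frac{(\ell+\alpha)^2}{r^2}|v_\ell|^2\Big)r\,dr,\qquad
M_{S,y}(|u|^2)=\sum_\ell|v_\ell(t)|^2 .
\end{equation}
Since $v_\ell$ vanishes near $0$, factoring out $r^\kappa$ gives, for any $\kappa\ge0$,
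\begin{equation}\label{factor}
\int_0^t\Big(|v_\ell'|^2+\frac{\kappa^2}{r^2}|v_\ell|^2\Big)r\,dr=\kappa|v_\ell(t)|^2+\int_0^tr^{2\kappa}\big|(r^{-\kappa}v_\ell)'\big|^2r\,dr .
\end{equation}

(i) Take $\kappa=\alpha$ for every $\ell$, and note that $(\ell+\alpha)^2-\alpha^2\ge(1-2\alpha)\ell^2$. We obtain
$$\int_Z|\Pi u|^2\ge2\pi\alpha M_{S,y}(|u|^2)+(1-2\alpha)\int_ZW^2|\nabla(v/W)|^2 .$$
On $Z$ we have $|\nabla(v/W)|\ge|\nabla(|u|/W)|$. On $S\setminus Z$ we have $W=1$ and $|\Pi u|\ge|\nabla|u||$. This proves \eqref{soft1}.

(ii) Let $Z_k$ be the discs, which are disjoint, and let $O$ be the complement of their union. The current $J=\operatorname{Re}(\bar u\,\Pi u)$ is smooth, compactly supported and gauge invariant. The two components $\Pi',\Pi''$ of $\Pi$ commute on $\R^2\setminus Y$. Hence $\curl J=2\operatorname{Im}(\overline{\Pi'u}\,\Pi''u)$, and $|\curl J|\le|\Pi u|^2$. Since $|1-2\alpha|\le1$ and $\int_{\R^2}\curl J=0$, Stokes' theorem gives
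$$\int_O|\Pi u|^2\ge-(1-2\alpha)\int_O\curl J=(1-2\alpha)\sum_k\oint_{\partial Z_k}J\cdot dx .$$
For each disc, $\oint_{\partial Z}J\cdot dx=2\pi\sum_\ell(\ell+\alpha)|v_\ell(t)|^2$. By \eqref{fourier} and \eqref{factor} with $\kappa=|\ell+\alpha|$,
$$\int_Z|\Pi u|^2+(1-2\alpha)\oint_{\partial Z}J\cdot dx\ge2\pi\sum_\ell\big[\,|\ell+\alpha|+(1-2\alpha)(\ell+\alpha)\big]\,|v_\ell(t)|^2 .$$
The bracket equals $2(1-\alpha)(\ell+\alpha)$ for $\ell\ge0$ and $2\alpha|\ell+\alpha|$ for $\ell\le-1$. In both cases it is at least $2\alpha(1-\alpha)$. Summing over the discs proves \eqref{soft2}.
\end{proof}

\subsection{Decomposition of the plane}

The stopping rule below goes back to Birman and Solomyak \cite{BS}. A similar one is used for anyons in \cite{LS1}.

\begin{proof}[Proof of Lemma \ref{decomp}]
Define a finite measure by $\nu(Q)=\lambda^{-2}\int_Q\rho^2+\lambda^{-1}\tau(Q)$. Start with a box $Q_0$ that contains the support of $\rho$ and is so large that $|Q_0|\nu(Q_0)>1$. Keep halving every box $Q$ with $|Q|\nu(Q)>1$. The process stops because $\nu$ is finite. Let $\cQ$ be the resulting partition of $Q_0$. For $Q\in\cQ$,
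\begin{equation}\label{stop}
m_Q^2\le|Q|\int_Q\rho^2\le\lambda^2,\qquad |Q|\,G(Q)\le|Q|\,\tau(Q)\le\lambda .
\end{equation}

Call a box $P$ minimal if both its halves belong to $\cQ$. Minimal boxes are disjoint and satisfy $|P|^{-1}<\nu(P)$. The parent of each $Q\in\cQ$ contains a minimal box. For a given minimal $P$, the boxes of $\cQ$ whose parent contains $P$ are two of area $|P|/2$ and at most one of each area $2^i|P|$, $i\ge0$. Therefore
$$\sum_{Q\in\cQ}|Q|^{-1}\le6\sum_P|P|^{-1}\le6\nu(\R^2),$$
which proves \eqref{decomp1}.

Fix $Q\in\cQ$. Let $\bar\psi_j(\hat\x_j)$ be the mean of $\psi$ over $x_j\in Q$, and let $c_Q=\sum_j\int\bar\psi_j^2\,d\hat\x_j$. Note that $|Q|c_Q\le m_Q$. By Minkowski's inequality, Lemma \ref{poincare} and the Cauchy--Schwarz inequality,
\begin{align*}
\|\rho-c_Q\|_{L^2(Q)}&\le\sum_j\int\Big(2\bar\psi_j\|\psi-\bar\psi_j\|_{L^2(Q,dx_j)}+\|\psi-\bar\psi_j\|_{L^4(Q,dx_j)}^2\Big)d\hat\x_j\\
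&\le C\big(m_QG(Q)\big)^{1/2}+C|Q|^{1/2}G(Q).
\end{align*}
With \eqref{stop} we get
$$\int_Q\rho^2-\frac{m_Q^2}{|Q|}\le\|\rho-c_Q\|_{L^2(Q)}^2\le C\lambda G(Q).$$
Summing over $Q$ gives \eqref{decomp2}.
\end{proof}

\subsection{Lower bound on the small cells}

\begin{proof}[Proof of Lemma \ref{small}]
Let $U(\x)$ be the sum of $2/|S|$ over the pair cells $S$ of $\x$. We first show, by a variant of the splitting argument in \cite{LSe}, that
\begin{equation}\label{UF}
\langle U\rangle\ge F_0 .
\end{equation}
For a box $B$ containing $n$ distinct points, let $\sigma(B)$ be the sum of $|B|/|S|$ over the maximal descendants $S$ of $B$ with exactly two points. It suffices to prove $\sigma(B)\ge(n-1)_+$. This is clear for $n\le2$. For $n\ge3$ we use induction on the number of halvings needed to separate all the points. If $B_1,B_2$ are the halves of $B$, then
$$\sigma(B)=2\sigma(B_1)+2\sigma(B_2)\ge2(n-2)\ge n-1 .$$
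This proves \eqref{UF}. It remains to prove the three bounds with $\langle U\rangle$ in place of $F_0$.

By (P1),
\begin{equation}\label{Usum}
\langle U\rangle=\sum_{j\ne k}\sum_{S\in\cD}\int_{\Omega_S}\frac1{|S|}\iint_{S\times S}\psi^2\,dx_j\,dx_k ,
\end{equation}
where the first sum is over ordered pairs and the outer integral is over the other $N-2$ particles.

Let $A=0$. Freeze $\hat\x_j$ and apply \eqref{soft2} to $x_j\mapsto\Psi(\x)$ with the boxes $S_k$ of (P2). Integrating over $\hat\x_j$ and summing over $j$, we find
$$T_0\ge4\pi\alpha(1-\alpha)\sum_{j\ne k}\sum_{S\in\cD}\int_{\Omega_S}\int_SM_{S,x_k}(\psi^2)\,dx_k ,$$
where the circle mean is taken in $x_j$. Apply Lemma \ref{circle} with $\mu=\alpha^{-1/2}$ to each term. A particle lies in at most one pair cell, so each of the two gradient terms of that lemma sums to at most $\tau\le T_0$. Hence, by \eqref{Usum},
$$T_0\ge4\pi\alpha(1-\alpha)\big[(1-C\alpha^{1/2})\langle U\rangle-C\alpha^{-1/2}T_0\big],$$
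and \eqref{small1} follows.

For general $A$, (P1) and the diamagnetic inequality give
$$T_A\ge\sum_{j<k}\sum_{S\in\cD}\int_{\Omega_S}\iint_{S\times S}\big(|D_j\Psi|^2+|D_k\Psi|^2\big)dx_j\,dx_k+\sum_j\int_{x_j\text{ in no pair cell}}|\nabla_j\psi|^2d\x .$$
In the first sum the other particles lie outside $\overline S$, so $\widetilde A=A+\alpha\sum_{l\ne j,k}\ba(\cdot-x_l)$ is smooth on $\overline S$ and Lemma \ref{twobody} applies. In the second sum $\omega_j=1$. In view of \eqref{Usum}, part (i) of that lemma gives \eqref{small2} and part (ii) gives \eqref{small3}.
\end{proof}

\section{Box doubling}

This section contains the proof of Lemma \ref{large}.

\subsection{Lower bound on the large cells}

For $0\le d\le h$, let $\cP_d$ be the family obtained by halving the boxes of $\cQ$ exactly $h-d$ times. Thus $\cP_0=\cP$ and $\cP_h=\cQ$. For integers $n\ge0$ define, with the convention $0^0=1$,
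\begin{equation}
f_d(n):=2q^{-2}\big[nq-1+(1-q)^n\big],\qquad q=2^{-d},
\end{equation}
and let $F_d:=\sum_{Q\in\cP_d}\langle f_d(n_Q)\rangle/|Q|$. Since $f_0(n)=2(n-1)_+$, this agrees with the earlier definition of $F_0$. We have
\begin{equation}\label{second}
f_d(0)=f_d(1)=0,\qquad f_d(n+2)-2f_d(n+1)+f_d(n)=2(1-q)^n .
\end{equation}
So $f_d$ is convex, and $f_d(n)=2\sum_{i=0}^{n-2}(n-1-i)(1-q)^i$. The weights $n-1-i$ have sum $\binom n2$ and first moment $\binom n3$. Jensen's inequality therefore gives, for $d\ge1$ and $n\ge2$,
\begin{equation}\label{flower}
f_d(n)\ge n(n-1)(1-q)^{(n-2)/3}.
\end{equation}

The following proposition is the counterpart of the doubling step in \cite{LY}.

\begin{prop}\label{step}
Let $0\le d<h$, and let $Q\in\cP_{d+1}$ have halves $Q_1,Q_2$. Then, for all $\lambda>0$,
\begin{equation}
\frac{\langle f_d(n_{Q_1})\rangle}{|Q_1|}+\frac{\langle f_d(n_{Q_2})\rangle}{|Q_2|}+C\lambda G(Q)\ge\Big(1-\frac C\lambda\Big)\frac{\langle f_{d+1}(n_Q)\rangle}{|Q|}.
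\end{equation}
\end{prop}

\begin{proof}[Proof of Lemma \ref{large}]
Summing over $Q$ gives $F_d+C\lambda G\ge(1-C/\lambda)F_{d+1}$. For $\lambda\ge C$, iteration yields
\begin{equation}\label{iter}
F_0+Ch\lambda G\ge(1-C/\lambda)^hF_h .
\end{equation}
Extend $f_h$ to $[0,\infty)$ by linear interpolation. By convexity, $\langle f_h(n_Q)\rangle\ge f_h(m_Q)$. Since $2^{-h}\le\lambda^{-2}$, \eqref{flower} implies $f_h(n)\ge(1-2/\lambda)n(n-1)$ for all integers $0\le n\le2\lambda$. The linear interpolation of $n(n-1)$ lies above the parabola, and $m_Q\le\lambda$. Thus
$$f_h(m_Q)\ge(1-2/\lambda)(m_Q^2-m_Q)\ge(1-2/\lambda)m_Q^2-\lambda .$$
Inserting this into \eqref{iter} proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{step}}

We need two lemmas. The first is an elementary substitute for Temple's inequality \cite{T}.

\begin{lem}\label{temple}
Let $g,\phi\ge0$ be bounded random variables and $\lambda>0$. Then
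$$\E[g\phi^2]+\lambda\Var\phi\ge\Big(\E g-\frac2\lambda\,\E g^2\Big)\E\phi^2 .$$
\end{lem}

\begin{proof}
Let $s=(\E\phi^2)^{1/2}$. Then $\E(\phi-s)^2=2s(s-\E\phi)\le2\Var\phi$. From $\phi^2\ge s^2+2s(\phi-s)$ we get
$$\E[g\phi^2]\ge s^2\,\E g-2s\big(2\,\E g^2\,\Var\phi\big)^{1/2}\ge s^2\,\E g-\frac{2s^2}\lambda\E g^2-\lambda\Var\phi .\qedhere$$
\end{proof}

\begin{lem}\label{binomial}
Let $n\ge2$, let $b$ be binomial with parameters $n$ and $1/2$, and let $\Phi(b)=2f_d(b)+2f_d(n-b)$. Then
$$\E\,\Phi(b)=f_{d+1}(n),\qquad \E\big(\Phi(b)-\min\Phi\big)^2\le Cf_{d+1}(n).$$
\end{lem}

\begin{proof}
Let $q=2^{-d}$. The identity follows from $\E b=n/2$ and $\E(1-q)^b=(1-q/2)^n$.

Let $b_*=\min\{b,n-b\}$ and $z=n-2b_*=|2b-n|$. By convexity and symmetry, $\Phi$ is minimal at $\lfloor n/2\rfloor$. For $b_*\le i<\lfloor n/2\rfloor$, \eqref{second} gives
$$\Phi(i)-\Phi(i+1)=4\sum_{l=i}^{n-i-2}(1-q)^l\le4z(1-q)^{b_*}.$$
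There are at most $z/2$ such $i$, so $\Phi(b)-\min\Phi\le2z^2(1-q)^{b_*}$. Now $\E z^8\le105n^4$ and $\E(1-q)^{4b_*}\le2(1-q/2)^n$. By the Cauchy--Schwarz inequality,
$$\E\big(\Phi(b)-\min\Phi\big)^2\le Cn^2(1-q/2)^{n/2}.$$
By \eqref{flower} for $f_{d+1}$, the right side is at most $Cf_{d+1}(n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Fix the set $I$ of particles that lie in $Q$ and the positions of all the others. Let $n=|I|$. If $n\le1$, the terms with $f_d$ and $f_{d+1}$ vanish, so assume $n\ge2$.

Let $P_j$ denote averaging over $x_j\in Q$, and let $\bar\psi$ be the mean of $\psi$ over $Q^n$. The $P_j$ are commuting orthogonal projections, so $1-\prod_{j\in I}P_j\le\sum_{j\in I}(1-P_j)$. Since $Q$ is a union of small cells, Lemma \ref{poincare} gives
$$\int_{Q^n}|\psi-\bar\psi|^2\le\sum_{j\in I}\int_{Q^n}|\psi-P_j\psi|^2\le C|Q|\sum_{j\in I}\int_{Q^n}\omega_j|\nabla_j\psi|^2 .$$
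Under the uniform distribution on $Q^n$, the number $b=n_{Q_1}$ is binomial, and
$$\frac{f_d(n_{Q_1})}{|Q_1|}+\frac{f_d(n_{Q_2})}{|Q_2|}=\frac{\Phi(b)}{|Q|}.$$
Apply Lemma \ref{temple} with $g=\Phi(b)-\min\Phi$ and $\phi=\psi$. By Lemma \ref{binomial},
$$\int_{Q^n}\frac{\Phi(b)}{|Q|}\psi^2+C\lambda\sum_{j\in I}\int_{Q^n}\omega_j|\nabla_j\psi|^2\ge\Big(1-\frac C\lambda\Big)\frac{f_{d+1}(n)}{|Q|}\int_{Q^n}\psi^2 .$$
Now integrate over the other particles and sum over $I$.
\end{proof}

\section{The two-body problem and the trial states}

\begin{lem}\label{poincare}
Let $Q$ be a box. Let either $\omega=\omega_Q(\cdot,y)$ with $y\in Q$, or $\omega=\omega_j$ as a function of $x_j$ for fixed $\hat\x_j$; in the second case assume that $Q$ is a union of small cells. Then, for every Lipschitz function $\phi$ on $Q$ with mean $\bar\phi$ and all $1\le p\le6$,
\begin{equation}
|Q|^{-2/p}\|\phi-\bar\phi\|_{L^p(Q)}^2\le C|Q|^{-1/3}\|\nabla\phi\|_{L^{3/2}(Q)}^2\le C\int_Q\omega|\nabla\phi|^2 .
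\end{equation}
\end{lem}

\begin{proof}
The first bound is the Sobolev--Poincar\'e inequality. Since $|x|^{-3/2}$ is locally integrable, $\int_S\omega_S(x,y)^{-3}dx\le C|S|$ for every box $S$. Hence $\int_Q\omega^{-3}\le C|Q|$ in the first case. The same holds in the second case by (P2), because the $S_k$ are disjoint and each is either contained in $Q$ or disjoint from it. H\"older's inequality,
$$\|\nabla\phi\|_{L^{3/2}(Q)}^2\le\Big(\int_Q\omega^{-3}\Big)^{1/3}\int_Q\omega|\nabla\phi|^2,$$
then gives the second bound.
\end{proof}

\begin{lem}\label{circle}
Let $S$ be a box, let $\phi(x,y)\ge0$ be Lipschitz on $S\times S$, and let $\mu>0$. Then
\begin{equation}
\int_SM_{S,y}\big(\phi(\cdot,y)^2\big)\,dy\ge\Big(1-\frac C\mu\Big)\frac1{|S|}\iint\phi^2-\mu\iint\omega_S|\nabla_x\phi|^2-\frac C\mu\iint|\nabla_y\phi|^2 .
\end{equation}
\end{lem}

\begin{proof}
By scaling we may take $|S|=1$. Fix $y$. Let $t=t_S(y)\le1$, let $Z$ be the disc $|x-y|<t$, and let $\phi_Z$ and $\bar\phi$ be the means of $\phi(\cdot,y)$ over $Z$ and $S$. Put $s=\|\phi(\cdot,y)\|_2$ and $\gamma=\int_S\omega_S|\nabla_x\phi|^2dx$. The divergence theorem gives
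$$|M_{S,y}(\phi)-\phi_Z|=\frac1{2\pi t^2}\Big|\int_Z(x-y)\cdot\nabla_x\phi\,dx\Big|\le Ct^{-1/3}\|\nabla_x\phi\|_{3/2}.$$
Also $|\phi_Z-\bar\phi|\le|Z|^{-1/6}\|\phi-\bar\phi\|_6$ and $\bar\phi\ge s-\|\phi-\bar\phi\|_2$. By Lemma \ref{poincare}, $M_{S,y}(\phi)\ge s-Ct^{-1/3}\gamma^{1/2}$. Using $\phi^2\ge2s\phi-s^2$, we obtain
$$M_{S,y}(\phi^2)\ge s^2-Cs\,t^{-1/3}\gamma^{1/2}\ge s^2-\mu\gamma-\frac C\mu\,t^{-2/3}s^2 .$$
We integrate this over $y$. Since $t_S^{-2/3}\in L^{4/3}(S)$ and $H^1(S)\subset L^8(S)$, we have for each $x$
$$\int_St_S(y)^{-2/3}\phi^2\,dy\le C\int_S\big(\phi^2+|\nabla_y\phi|^2\big)dy,$$
and the lemma follows.
\end{proof}

For $\widetilde A=0$, the leading term in part (i) of the next lemma is known \cite{LL,LSe}. The exchange path in part (ii) is familiar from the study of statistics on graphs \cite{HKR}.

\begin{lem}\label{twobody}
Let $S$ be a box and $\widetilde A$ a smooth real vector field on $\overline S$. Let $u(x,y)$ be smooth on $\overline S\times\overline S$ and vanish near $x=y$. Put $\phi=|u|$ and $E=\iint_{S\times S}(|D_xu|^2+|D_yu|^2)$, where
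$$D_x=-i\nabla_x+\alpha\ba(x-y)+\widetilde A(x),\qquad D_y=-i\nabla_y+\alpha\ba(y-x)+\widetilde A(y).$$
\emph{(i)} If $\alpha$ is smaller than a universal constant, then
\begin{equation}
E\ge\frac{4\pi\alpha(1-C\alpha)}{|S|}\iint\phi^2+\frac1{10}\iint\omega_S\big(|\nabla_x\phi|^2+|\nabla_y\phi|^2\big).
\end{equation}
\emph{(ii)} If $0<\alpha\le1$ and $u(x,y)=u(y,x)$, then $E\ge c\alpha^2|S|^{-1}\iint\phi^2$.
\end{lem}

\begin{proof}
By scaling we may take $|S|=1$. We write $\nabla\phi$ for the gradient in all four variables, so that $\iint|\nabla\phi|^2\le E$.

(i) Regroup the coordinates as
$$\xi=(x',y''),\qquad\eta=(y',x'').$$
Then $(\xi,\eta)$ ranges over $S\times S$, and $|\xi-\eta|=|x-y|$. Regrouping the four components of $(D_x,D_y)$ in the same way gives $E=E_\xi+E_\eta$, where $E_\xi=\iint|D_\xi u|^2$ and
$$D_\xi=-i\nabla_\xi-\alpha\ba(\xi-\eta)+\big(\widetilde A'(\xi',\eta''),\ \widetilde A''(\eta',\xi'')\big).$$
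Here $\widetilde A',\widetilde A''$ are the components of $\widetilde A$. The operator $D_\eta$ is obtained by interchanging $\xi$ and $\eta$. For fixed $\eta$, the last vector field is a gradient in $\xi$, since its first component depends only on $\xi'$ and its second only on $\xi''$. So \eqref{soft1} applies in the variable $\xi$, whatever $\widetilde A$ is.

We have $|\nabla_\xi\log W|\le\alpha/|\xi-\eta|$ and $\omega_S\le1$. For $\alpha\le1/4$ it follows that
$$(1-2\alpha)W^2\Big|\nabla_\xi\frac\phi W\Big|^2\ge\frac{\omega_S}2\big|\nabla_\xi\phi-\phi\nabla_\xi\log W\big|^2\ge\frac{\omega_S}4|\nabla_\xi\phi|^2-\frac{C\alpha^2}{|\xi-\eta|^{3/2}}\,\phi^2 .$$
Since $|\xi|^{-3/2}\in L^{5/4}_{\mathrm{loc}}$ and $H^1(S)\subset L^{10}(S)$, we get
$$E_\xi\ge2\pi\alpha\int_SM_{S,\eta}(\phi^2)\,d\eta+\frac14\iint\omega_S|\nabla_\xi\phi|^2-C\alpha^2\iint\big(\phi^2+|\nabla\phi|^2\big).$$
Apply Lemma \ref{circle} in the variables $(\xi,\eta)$ with $\mu=(16\pi\alpha)^{-1}$, and add the corresponding bound for $E_\eta$. The result is
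$$(1+C\alpha^2)E\ge(4\pi\alpha-C\alpha^2)\iint\phi^2+\frac18\iint\omega_S|\nabla\phi|^2,$$
which implies (i).

(ii) Fix four small discs $Z_0,\dots,Z_3\subset S$ such that, whenever $p_i\in Z_i$, the point $p_0$ is interior to the triangle $p_1p_2p_3$. Consider the path
$$(p_1,p_2)\to(p_3,p_2)\to(p_3,p_1)\to(p_2,p_1)$$
in $S\times S$, where each arrow moves one particle along two straight segments, via $p_0$. The path avoids the diagonal.

Each segment $[p_0,p_i]$ is traversed once in each direction, so the line integrals of $\widetilde A$ cancel. The remaining part of the connection is $\alpha\,d\arg(x-y)$. During each move, $\arg(x-y)$ changes by the angle of the triangle at the resting particle, and the three changes have the same sign. The total phase is therefore $\pm\pi\alpha$. Since $u(p_2,p_1)=u(p_1,p_2)$, parallel transport along the path gives
$$2\sin(\pi\alpha/2)\,|u(p_1,p_2)|\le\int_{\text{path}}\big(|D_xu|^2+|D_yu|^2\big)^{1/2}.$$

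We square this, use the Cauchy--Schwarz inequality, and integrate over $Z_0\times\dots\times Z_3$. On each of the six segments, one particle is at $(1-s)p_0+sp_i$ with $0\le s\le1$, and the other is at $p_l$ with $l\notin\{0,i\}$. For fixed $s$, replace $p_0$ (if $s\le1/2$) or $p_i$ (if $s>1/2$) by the position of the moving particle as a variable of integration. The Jacobian factor is at most $4$, so each segment contributes at most $CE$. As $\sin(\pi\alpha/2)\ge\alpha$, we obtain $\alpha^2\iint_{Z_1\times Z_2}\phi^2\le CE$. Finally, Poincar\'e's inequality on $S\times S$ gives
$$\iint\phi^2\le C\iint_{Z_1\times Z_2}\phi^2+C\iint|\nabla\phi|^2\le C\alpha^{-2}E .\qedhere$$
\end{proof}

Our trial states combine the pair factor of Wu's anyon eigenfunctions \cite{Wu} with the spherical geometry used by Haldane \cite{H}. Their density is that of the simplest Jackiw--Pi soliton.

\begin{proof}[Proof of Lemma \ref{trial}]
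Let $s=1+\alpha(N-1)/2$ and
$$\Psi=c_N\prod_{j<k}|x_j-x_k|^\alpha\prod_j(1+|x_j|^2)^{-s},$$
with $c_N>0$ chosen so that $\|\Psi\|_2=1$. Then
\begin{equation}\label{sphere}
\Psi^2\,d\x=c_N^2\prod_{j<k}\Big(\frac{|x_j-x_k|^2}{(1+|x_j|^2)(1+|x_k|^2)}\Big)^{\alpha}\ \prod_j\frac{dx_j}{(1+|x_j|^2)^2}.
\end{equation}
Under stereographic projection, the quotient in parentheses is one quarter of the squared chordal distance on the unit sphere, and $(1+|x|^2)^{-2}dx$ is a multiple of the area element. So \eqref{sphere} is invariant under rotations of the sphere, and its one-particle marginals are uniform. Hence
$$\rho(x)=\frac N{\pi(1+|x|^2)^2},\qquad\int\rho^2=\frac{N^2}{3\pi}.$$

For $\sigma\in\R$, let $A(x)=-2\sigma x^\perp/(1+|x|^2)$. The vector potential in $D_j$ is then $(\nabla_j\chi)^\perp$, where
$$\chi=\alpha\sum_{k<l}\log|x_k-x_l|-\sigma\sum_k\log(1+|x_k|^2).$$
Away from the diagonals, $\Delta_j\chi=-4\sigma(1+|x_j|^2)^{-2}$. For a real, smooth, compactly supported $\Theta$ that vanishes near the diagonals, integration by parts gives
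\begin{equation}\label{trialenergy}
\int|D_j\Theta|^2=\int\big(|\nabla_j\Theta|^2+|\nabla_j\chi|^2\Theta^2\big)=\int\Big(|\nabla_j\Theta-\Theta\nabla_j\chi|^2+\frac{4\sigma\,\Theta^2}{(1+|x_j|^2)^2}\Big).
\end{equation}

Take $\Theta=\zeta\Psi$ with $\zeta=\prod_j\zeta_1(x_j)\prod_{j<k}\zeta_2(x_j-x_k)$. Here $\zeta_1,\zeta_2$ are smooth radial functions with values in $[0,1]$, $\zeta_1$ has compact support, and $\zeta_2$ vanishes near $0$. Points in the plane have zero capacity, so we can let $\zeta_1,\zeta_2\to1$ almost everywhere with $\|\nabla\zeta_1\|_\infty\to0$ and $\|\nabla\zeta_2\|_2\to0$. By \eqref{sphere}, $\Psi^2\le c_N^2\prod_j(1+|x_j|^2)^{-2}$, and therefore $\|\Psi\nabla\zeta\|_2\to0$. Moreover,
$$\nabla_j\Theta-\Theta\nabla_j\chi=\Psi\nabla_j\zeta-\frac{2(s-\sigma)x_j}{1+|x_j|^2}\,\Theta .$$
By dominated convergence and \eqref{trialenergy}, we have $\|\Theta\|_2\to1$, $\int\rho_\Theta^2\to\int\rho^2$, and
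$$T_A(\Theta)\to\int\frac{4(s-\sigma)^2|x|^2+4\sigma}{(1+|x|^2)^2}\,\rho(x)\,dx=\frac{2N}3\big[(s-\sigma)^2+2\sigma\big].$$
The Lieb--Thirring quotient of $\Theta/\|\Theta\|_2\in\mathcal C_N$ thus tends to $2\pi N^{-1}[(s-\sigma)^2+2\sigma]$. The choices $\sigma=0$ and $\sigma=s-1$ give the two bounds in \eqref{trialbounds}.
\end{proof}

\end{document}
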